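# A direct proof that the Tondi–Merhav–Barni attack is dominant and universal

Claude

*Autonomous unpublished manuscript*

## Abstract

Tondi, Merhav and Barni proved that, in binary detection with a distortion-limited adversary, one explicit attack is asymptotically optimal against every type-based detector and for every pair of memoryless sources. Their proof symmetrizes a competing attack over all permutations of the coordinates. We show that symmetrization is unnecessary: the theorem follows by keeping one term of a nonnegative sum and then averaging. The proof gives the same finite-length bound for the same attack, and it holds for arbitrary sources. The argument also determines the exact worst-case loss of any attack. On an alphabet of size $k$, this yields an attack that loses a factor of at most $(n+1)^{k-1}$ in place of $(n+1)^{k(k-1)}$.

## 1. Previous work and what is new

The main result of Tondi, Merhav and Barni [1, Theorem 1] concerns the following attack. Given the source sequence, choose uniformly one of the conditional type classes allowed by the distortion constraint, and output a uniformly random member of it. They prove that this attack is *asymptotically dominant*: it minimizes the exponent of the payoff against every detector that uses only the type of its observation. It is also *universal*, since it does not depend on the sources.

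The result appeared in preliminary form in [2]. In the earlier game of Barni and Tondi [3], the optimal attack was a best response to one particular detector. Worst-case channels of this kind, and the use of permutation averaging to analyse them, go back to work on watermarking [4, 5].

The simplest proof I know is the symmetrization proof in [1]. All comparisons below are with its arXiv text. I have not checked the full text of the journal version or of the later monograph [6].

The contributions are as follows.

1. **A simpler proof of the full theorem** (Section 3). It uses no auxiliary channel, no average over permutations, no property of the sources and no cited result. In particular, it removes the hypothesis that the sources are memoryless.
2. **The optimal factor** (Section 5). The same argument gives the exact loss of every attack, for any detector statistic and any pointwise constraint on the attacker. This section is not needed for the main proof.

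Two ideas deserve credit. After their proof, the authors of [1] explain informally that there are only polynomially many conditional type classes and that the decision is constant on each. The point of this note is that these two facts already suffice, once they are expressed as inequality (3) below. Treating an adversary one input at a time is also standard in work on adversarial risk, for example [7].

The other results of [1], on optimal detectors and the values of the error exponents, are not reproved here.

## 2. Setting and statement

Let $\mathcal A$ be an alphabet of $k$ letters. The *type* of $y\in\mathcal A^n$ is its vector of letter frequencies. A function on $\mathcal A^n$ is permutation-invariant exactly when it depends only on the type. We call such a function *type-based*.

**Attacks.** Let $d:\mathcal A^n\times\mathcal A^n\to[0,\infty)$ be unchanged when the same permutation is applied to both arguments. It need not be additive. Put
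$$B_\Delta(x)=\{y: d(x,y)\le n\Delta\}.$$
The class $\mathcal C_\Delta$ of admissible attacks consists of the channels $A(y|x)$ that vanish for $y\notin B_\Delta(x)$. As is implicit in [1], every $B_\Delta(x)$ is assumed nonempty, since otherwise no admissible attack exists.

**The attack $A^*_\Delta$.** Let $N_{xy}$ be the $k\times k$ table with entries
$$N_{xy}(a,b)=\#\{j:x_j=a,\ y_j=b\}.$$
For fixed $x$, the *conditional type classes* $T(y|x)=\{z:N_{xz}=N_{xy}\}$ partition $\mathcal A^n$.

If $z\in T(y|x)$, the list of pairs $(x_j,z_j)$ is a rearrangement of the list of pairs $(x_j,y_j)$. So $z$ has the same type as $y$, and $d(x,z)=d(x,y)$. Thus $B_\Delta(x)$ is a union of classes. Their number $m_\Delta(x)$ satisfies
$$m_\Delta(x)\le K_n:=(n+1)^{k(k-1)},$$
because $x$ fixes the row sums of the table, so $k-1$ entries in each row determine it.

The attack of [1] gives each of these classes probability $1/m_\Delta(x)$:
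$$
A^*_\Delta(y|x)=
\begin{cases}
\dfrac{1}{m_\Delta(x)\,|T(y|x)|}, & y\in B_\Delta(x),\\[2mm]
0, & \text{otherwise.}
\end{cases}
$$
It belongs to $\mathcal C_\Delta$. In the notation of [1], $c_n(x)=1/m_\Delta(x)$.

**Payoff.** Under hypothesis $\mathcal H_i$, a sequence $x$ is drawn from a law $P_i$ on $\mathcal A^n$ and passed through an attack $A_i\in\mathcal C_{\Delta_i}$. The detector sees the output $y$ and decides for $\mathcal H_j$ with probability $\Phi(\mathcal H_j|y)$. Write
$$E(P,A,f)=\sum_{x,y}P(x)A(y|x)f(y).$$
For weights $\gamma,\beta\ge0$, the attacker's payoff is the weighted sum of the false negative and false positive probabilities:
$$
u(\Phi,A_0,A_1)=\gamma\,E\big(P_1,A_1,\Phi(\mathcal H_0|\cdot)\big)+\beta\,E\big(P_0,A_0,\Phi(\mathcal H_1|\cdot)\big). \tag{1}
$$
The Neyman–Pearson game of [1] has $(\gamma,\beta)=(1,0)$, and the Bayesian game has $(\gamma,\beta)=(1,e^{an})$. All the data may depend on $n$. The *exponent* of $u$ is $-\limsup_{n}\frac1n\ln u$, with $\ln 0=-\infty$.

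**Theorem 1.** *For every $n$, all laws $P_0,P_1$ on $\mathcal A^n$, every type-based detector $\Phi$, all $\gamma,\beta\ge0$ and all $(A_0,A_1)\in\mathcal C_{\Delta_0}\times\mathcal C_{\Delta_1}$,*
$$u(\Phi,A_0,A_1)\le K_n\,u(\Phi,A^*_{\Delta_0},A^*_{\Delta_1}). \tag{2}$$
*Consequently, $(A^*_{\Delta_0},A^*_{\Delta_1})$ minimizes the exponent of $u$ among all admissible pairs of attacks.*

For memoryless $P_0$ and $P_1$, this is [1, Theorem 1] together with the finite-length bound obtained in its proof.

## 3. The proof

Let $f\ge0$ be type-based and let $y\in B_\Delta(x)$. The class $T(y|x)$ has probability at least $1/K_n$ under $A^*_\Delta(\cdot|x)$, and $f$ equals $f(y)$ on it. Hence
$$f(y)\le K_n\sum_z A^*_\Delta(z|x)f(z). \tag{3}$$
For any law $P$ and any $A\in\mathcal C_\Delta$, the distribution $P(x)A(y|x)$ is supported on pairs with $y\in B_\Delta(x)$. Averaging (3) over it gives
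$$E(P,A,f)\le K_n\,E(P,A^*_\Delta,f).$$
Applying this to both terms of (1) gives (2). The claim about exponents follows because $\frac1n\ln K_n\to0$. ∎

## 4. Comparison with the earlier proof

Both proofs use the elementary facts in Section 2, and both pass from a single error probability to the payoff in the same way. Between these points, the proof in [1] takes five steps.

1. For each permutation $\Pi$, define $A_\Pi(y|x)=A(\Pi y|\Pi x)$ and check that it is admissible.
2. Show by a change of variables, using memorylessness, that $A_\Pi$ has the same error probability as $A$.
3. Replace $A$ by $\bar A=\frac1{n!}\sum_\Pi A_\Pi$.
4. Show, by reindexing this sum with a permutation that fixes $x$, that $\bar A(\cdot|x)$ is constant on conditional type classes.
5. Deduce that $\bar A(y|x)\le1/|T(y|x)|\le K_nA^*_\Delta(y|x)$ on $B_\Delta(x)$, and sum.

That proof compares two *channels* entry by entry. A deterministic attack can exceed $A^*_\Delta$ by an exponential factor at one entry, so it must first be spread out. This is the purpose of steps 1–4.

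Inequality (3) compares *values of the detector*, and the competing attack does not appear in it. Steps 1–4 therefore disappear, and (3) takes the place of step 5.

The assumption on the sources disappears with step 2, which fails for general sources. For example, take $n=2$, Hamming distortion, $\Delta=1/2$, a source concentrated on $01$, and $f=\mathbf 1\{y=00\}$. An attack with $01\mapsto00$ and $10\mapsto11$ has $E=1$, while its conjugate by the transposition has $E=0$.

## 5. The argument gives the optimal factor

Let $\mathcal X$ and $\mathcal Y$ be finite sets. For each $x\in\mathcal X$, fix a nonempty set $B(x)\subseteq\mathcal Y$ of allowed outputs. Call a channel admissible if it is supported on these sets. Let $S$ be any function on $\mathcal Y$, representing the statistic available to the detector, and let
$$R(x)=\{S(y):y\in B(x)\}$$
be the set of its values reachable from $x$.

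The *loss* $L(W)$ of an admissible channel $W$ is the least constant $L$ such that
$$E(P,A,f)\le L\,E(P,W,f) \tag{4}$$
for all laws $P$, all admissible $A$, and all $f:\mathcal Y\to[0,1]$ that depend only on $S$. If no finite constant works, set $L(W)=\infty$.

**Theorem 2.** *With the convention $1/0=\infty$,*
$$L(W)=\max_{x}\ \max_{s\in R(x)}\frac1{W(S=s\,|\,x)}. \tag{5}$$
*The smallest possible loss is $M=\max_x|R(x)|$. It is attained by any channel $W^\circ$ that picks $s$ uniformly from $R(x)$ and outputs some $y\in B(x)$ with $S(y)=s$.*

*Proof.* Let $L'$ be the right side of (5). For $y\in B(x)$,
$$\sum_zW(z|x)f(z)\ge W\big(S=S(y)\,\big|\,x\big)\,f(y)\ge f(y)/L'.$$
Averaging as in Section 3 gives $L(W)\le L'$.

Conversely, fix $x$ and $s\in R(x)$. Let $P$ be the point mass at $x$, let $f=\mathbf 1\{S=s\}$, and let $A$ send $x$ to an allowed output with statistic $s$. Then (4) reads $1\le L\,W(S=s|x)$. This proves (5).

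For each $x$, the numbers $W(S=s|x)$ with $s\in R(x)$ sum to $1$. Their minimum is therefore at most $1/|R(x)|$, with equality for $W^\circ$. ∎

Thus a sequence of attacks with loss $e^{o(n)}$ exists if and only if $M=e^{o(n)}$. Here are two cases with $\mathcal X=\mathcal Y=\mathcal A^n$. Neither needs any symmetry of the distortion or of the sources.

- If $S$ is the type, then $M\le\binom{n+k-1}{k-1}\le(n+1)^{k-1}$.
- If $S$ lists the counts of all overlapping blocks of length $r$, then $M\le(n+1)^{k^r}$. The corresponding $W^\circ$ is therefore asymptotically dominant and universal whenever $k^r\ln n=o(n)$. This proves the attacker's part of the extension to higher-order statistics anticipated in [1, Sections I and VII].

The improvement over $A^*_\Delta$ persists in the memoryless setting of [1]. Let $L_{\rm iid}(W)$ be the loss when $P$ in (4) is restricted to memoryless laws. By continuity in $P$, also requiring full support does not change this quantity.

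**Proposition 3.** *Let $S$ be the type and $d$ the Hamming distance. Fix $k\ge2$ and $0<\Delta\le1$. As $n\to\infty$,*
$$\inf_W L_{\rm iid}(W)=\Theta(n^{k-1}),\qquad L_{\rm iid}(A^*_\Delta)=\Theta(n^{k(k-1)}).$$

*Proof.* The upper bounds follow from Theorem 2 and Section 3. For the lower bounds, fix a letter $a$ and write $a^n$ for the constant sequence.

The point mass at $a^n$ is memoryless. So the converse argument in Theorem 2 shows that every admissible $W$ satisfies
$$L_{\rm iid}(W)\ge|R(a^n)|=\binom{\lfloor n\Delta\rfloor+k-1}{k-1}.$$
The equality holds because the counts of the other $k-1$ letters can be any nonnegative integers with sum at most $\lfloor n\Delta\rfloor$. This proves the first lower bound.

For the second, put $p=\Delta/(2k)$ and $\epsilon=p/(2k)$. Let $P$ be the memoryless law that gives probability $p$ to each letter other than $a$. The letter $a$ then has probability at least $1/2\ge p$. Take $f=\mathbf 1\{y=a^n\}$, which is type-based.

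Let $G$ be the set of $x$ in which every letter count is within $np/2$ of its mean. Hoeffding's inequality [8] says that a binomial variable with $n$ trials deviates from its mean by at least $tn$ with probability at most $2e^{-2t^2n}$. Hence
$$P(G^c)\le2k\,e^{-np^2/2}.$$

If $x\in G$, at most $(k-1)np+np/2\le n\Delta$ of its letters differ from $a$, so $a^n\in B_\Delta(x)$. The attack $A$ that outputs $a^n$ on $G$ and leaves other inputs unchanged is therefore admissible, and
$$E(P,A,f)\ge P(G)\to1.$$

If $x\in G$, every letter also occurs at least $np/2$ times. Choose the $k(k-1)$ off-diagonal entries of a table freely in $\{0,\dots,\lfloor\epsilon n\rfloor\}$. In each row they sum to at most $k\epsilon n=np/2$, so the diagonal can be filled in to give $N_{xy}$ for some $y$. This $y$ is allowed, since $d(x,y)\le k^2\epsilon n=n\Delta/4$. Distinct tables give distinct classes, so $m_\Delta(x)\ge(\epsilon n)^{k(k-1)}$.

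Since $A^*_\Delta(a^n|x)\le1/m_\Delta(x)$, we obtain
$$E(P,A^*_\Delta,f)\le(\epsilon n)^{-k(k-1)}+P(G^c)=O\big(n^{-k(k-1)}\big).$$
Comparing this with $E(P,A,f)\to1$ proves the second lower bound. ∎
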